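\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{Synchronization by noise: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the criteria of Flandoli, Gess and Scheutzow for
synchronization by noise, with no additional hypotheses. Their main theorem,
on the collapse of a random attractor to a point, is read off from one
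inequality comparing the diameter of the attractor with that of the image of
a deterministic ball. Their two theorems on weak synchronization are deduced
from the invariance of the off-diagonal part of one measure for the two-point
motion. The decomposition of the statistical equilibrium into finitely many
atoms is not needed.
\end{abstract}
\maketitle

\section{Introduction}

This note is about white noise random dynamical systems (RDS) $\varphi$ on a
complete separable metric space $E$ whose weak attractor $A(\omega)$ is a
single random point. This phenomenon is called synchronization by noise. A
standard example is
\[
 dX_t=(X_t-|X_t|^2X_t)\,dt+\sigma\,dW_t\quad\text{on }\R^d,
\]
where the attractor is the closed unit ball for $\sigma=0$ and a random point
for $\sigma>0$. Flandoli, Gess and Scheutzow \cite{FGS17} derived this from
their main theorem \cite[Theorem 2.14]{FGS17}, by which swift transitivity,
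contraction on large sets and asymptotic stability force $A$ to be a
singleton.

We reprove that theorem in Section \ref{sec:sync}. Put $m=\essinf\diam A$. For
every ball $B$ of radius larger than $2m$, swift transitivity yields a
constant $p>0$ with
\begin{equation}\label{eq:intro}
 \PP(\diam A\le c)\ \ge\ p\,\PP(\diam\varphi_t(\cdot,B)\le c)
 \qquad\text{for all }t,c\ge0.
\end{equation}
Both parts of the theorem follow. If $0<m<\infty$, no ball of radius $3m$ can
be contracted to a diameter below $m$, so contraction on large sets gives
$m=0$. Once $m=0$, the inequality applies to a ball in the stable region and
gives $\PP(\diam A=0)>0$. By ergodicity this probability is one.

The other two main results of \cite{FGS17} concern weak synchronization, for
general RDS (Theorem 2.23 there) and for gradient-type SDE (Theorem 3.12
there). We show in Section \ref{sec:weak} that, for a strongly mixing system,
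failure of weak synchronization produces an invariant measure of the two-point
motion which gives no mass to pairs of points in the stable region. The
hypotheses of either theorem exclude such a measure in one paragraph.

The three results appear below as Theorems \ref{thm:main}, \ref{thm:weak} and
\ref{thm:grad}. No lemma of \cite{FGS17} is used. We do not revisit the
Lyapunov exponent estimates by which asymptotic stability is checked in
examples.

\subsection{Comments on the existing literature}

\emph{Synchronization.} The closest earlier proof of Theorem \ref{thm:main} is
the original one. The later papers known to us apply the theorem or adapt its
steps; see \cite{SV18,V16,GT24}. That proof is elementary, and we take two
ideas from it: the use of independence of past and future to move an invariant
set, and a covering by countably many balls. It proceeds through three lemmas
and an iteration. Each round of the iteration concatenates a transport and a
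contraction over two time intervals and then finds a new, smaller deterministic
ball. Working at the extremal value $m$ removes the iteration, the
concatenation and the search for new balls, and lets the single estimate
\eqref{eq:intro} serve both parts. The tail $\sigma$-algebra argument is
replaced by the ergodicity that is assumed from the outset.

\emph{Weak synchronization.} The proofs in \cite{FGS17,CGS16} first show,
following Le Jan \cite{LJ87}, that the statistical equilibrium $\mu_\omega$
has finitely many atoms of equal mass. This rests on ergodicity of the skew
product and on a singular test function. They then exclude more than one atom,
and use a general result on attraction by $\supp\mu_\omega$
\cite[Proposition 2.20]{FGS17}, related to \cite{KS04}. Newman's criterion
\cite{N15} also starts from Le Jan's finite set. Our argument never counts
atoms, and needs attraction only for a Dirac mass, where a triangle inequality
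suffices.

The measure $\E[\mu_\omega\otimes\mu_\omega]$ that we use is classical
\cite{LJ87,B91}, and Fatou's lemma is applied to it in
\cite[Lemma 2.19]{FGS17} to produce an atom. Invariant measures of the
two-point motion off the diagonal are studied in \cite{BS88,LPP15}. Gess,
Gvalani and Hu \cite[Theorem 3.3]{GGH26} have already observed that the
transitivity and recurrence hypotheses of Theorem \ref{thm:weak} can be merged
into one reachability condition. In the gradient case we keep from
\cite[Lemma 3.13]{FGS17} the choice of a pair at minimal distance in a
controlled invariant set, and the resulting concavity of the potential. The
recurrence argument there, with its stopping times and Birkhoff's theorem,
becomes unnecessary.

\subsection{Preliminaries and notation}\label{sec:prelim}

The setting is that of \cite{FGS17}; see also \cite{A98}. The space $(E,d)$ is
complete and separable, $(q_i)$ is a dense sequence, and $B(x,r)$ is an open
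ball. The noise is a jointly measurable, measure preserving, ergodic\footnote{It
does not matter whether ergodicity refers to strictly or to almost invariant
sets. If $\theta_t^{-1}Z=Z$ a.s.\ for each $t$, then by Fubini's theorem $Z$
agrees a.s.\ with the strictly invariant set
$\{\omega:\theta_t\omega\in Z\text{ for a.e. }t\}$.} flow
$(\theta_t)_{t\in\R}$ on $(\Omega,\F,\PP)$. An RDS is a measurable map
$\varphi:\R_+\times\Omega\times E\to E$, continuous in the last variable, with
$\varphi_0(\omega,x)=x$ and
$\varphi_{s+t}(\omega,x)=\varphi_t(\theta_s\omega,\varphi_s(\omega,x))$.

All RDS are of \emph{white noise} type. Thus there are $\sigma$-algebras
$\F_{s,t}$, increasing with the interval $[s,t]$ and independent for
non-overlapping intervals, such that $\theta_r^{-1}\F_{s,t}=\F_{s+r,t+r}$ and
$\varphi_t(\cdot,x)$ is $\F_{0,t}$-measurable. The past
$\F_0=\bigvee_s\F_{s,0}$ and the future $\F_{0,\infty}=\bigvee_t\F_{0,t}$ are
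then independent.

Random sets $A(\omega)$ are non-empty, and their measurability or independence
refers to the variables $d(x,A)$, $x\in E$. We put
$\rad_yS=\sup_{z\in S}d(y,z)$. The identities
\begin{align*}
 \rad_yS&=\sup_i\big(d(y,q_i)-d(q_i,S)\big),\\
 \diam S&=\sup_{i,j}\big(d(q_i,q_j)-d(q_i,S)-d(q_j,S)\big)
\end{align*}
show that $\rad_yA$ and $\diam A$ are measurable. For deterministic $B$, the
set $\varphi_t(\cdot,B)$ is $\F_{0,t}$-measurable, by continuity and
separability.

\begin{defn}
A random set $A$ is \emph{invariant} if
$\varphi_t(\omega,A(\omega))=A(\theta_t\omega)$ a.s.\ for each $t\ge0$. An
invariant random compact set is a \emph{weak attractor} if
\[
 \sup_{x\in K}d\big(\varphi_t(\theta_{-t}\omega,x),A(\omega)\big)\to0
 \quad\text{in probability as }t\to\infty
\]
for all compact $K$, and a \emph{weak point attractor} if this holds for all
singletons $K$. A weak point attractor is \emph{minimal} if it is a.s.\
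contained in every other one. \emph{Synchronization} means that a weak
attractor is a.s.\ a singleton, and \emph{weak synchronization} means the same
for a minimal weak point attractor.
\end{defn}

The following fact is known (cf.\ \cite[Corollary 4.5]{CDS09}). It is needed
only for the last sentence of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:past}
A weak attractor $A$ is independent of $\F_{0,\infty}$.
\end{lemma}
\begin{proof}
Let $\e\in(0,1)$. Choose $N_k$ such that
$A\subset F_k:=\bigcup_{i\le N_k}\bar B(q_i,1/k)$ with probability at least
$1-2^{-k}\e$. Then $K=\bigcap_{k\ge1}F_k$ is compact and
$\PP(A\subset K)\ge1-\e$. The set
$K_t(\omega)=\varphi_t(\theta_{-t}\omega,K)$ is $\F_0$-measurable. It contains
$A$ with probability at least $1-\e$, and for large $t$ it lies within $\e$ of
$A$ with probability at least $1-\e$. On both events,
$|d(x,A)-d(x,K_t)|\le\e$. So each $d(x,A)$ is a limit in probability of
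$\F_0$-measurable variables, and hence a.s.\ equal to one.
\end{proof}

\section{Synchronization and weak synchronization for general RDS}

\subsection{Synchronization}\label{sec:sync}

We first recall the hypotheses of \cite{FGS17}.

\begin{defn}
The RDS $\varphi$ is called
\begin{enumerate}
\item \emph{swift transitive} if for all $x,y\in E$ and $r>0$ some $t>0$
satisfies
\[\PP\big(\varphi_t(\cdot,B(x,r))\subset B(y,2r)\big)>0;\]
\item \emph{contracting on large sets} if for all $R>0$ some $y\in E$ and
$t>0$ satisfy
\[\PP\big(\diam\varphi_t(\cdot,B(y,R))\le R/4\big)>0;\]
\item \emph{asymptotically stable} on a non-empty open set $U$ if some
deterministic sequence $t_n\uparrow\infty$ satisfies
\[\PP\big(\diam\varphi_{t_n}(\cdot,U)\to0\big)>0.\]
\end{enumerate}
A random closed set $A$ has \emph{small diameter} if $\essinf\diam A=0$.
\end{defn}

\begin{lemma}\label{lem:key}
Let $\varphi$ be swift transitive, let $A$ be an invariant random set
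independent of $\F_{0,\infty}$, and put $m=\essinf\diam A$. For each ball
$B=B(y,R)$ with $R>2m$ there is a $p>0$ such that
\begin{equation}\label{eq:key}
 \PP(\diam A\le c)\ge p\,\PP(\diam\varphi_t(\cdot,B)\le c)
 \qquad\text{for all }t,c\ge0.
\end{equation}
\end{lemma}
\begin{proof}
If $\rad_xA(\omega)<r$, then invariance gives
$A(\theta_t\omega)\subset\varphi_t(\omega,B(x,r))$ a.s. Since $\theta_t$
preserves $\PP$ and $A$ is independent of $\varphi_t$, we obtain, for
$f=\rad_y$ and for $f=\diam$,
\begin{equation}\label{eq:move}
 \PP(f(A)\le c)\ge\PP(\rad_xA<r)\;
 \PP\big(f(\varphi_t(\cdot,B(x,r)))\le c\big).
\end{equation}
Fix $r\in(m,R/2)$. The event $\{\diam A<r\}$ has positive probability and is
covered by the events $\{\rad_{q_i}A<r\}$, so $\PP(\rad_xA<r)>0$ for some $x$.
Swift transitivity and \eqref{eq:move}, with $f=\rad_y$ and $c=2r<R$, give
$p:=\PP(\rad_yA<R)>0$. Now \eqref{eq:key} is \eqref{eq:move} for $f=\diam$ and
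the ball $B(y,R)$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.14]{FGS17}}]\label{thm:main}
Let $\varphi$ be swift transitive and let $A$ be an $\F_0$-measurable,
invariant random closed set.
\begin{enumerate}
\item If $\varphi$ is contracting on large sets and $A$ is compact, then $A$
has small diameter.
\item If $\varphi$ is asymptotically stable on some $U$ and $A$ has small
diameter, then $A$ is a.s.\ a singleton.
\end{enumerate}
In particular, under asymptotic stability, the existence of a weak attractor
with small diameter implies synchronization.
\end{thm}
\begin{proof}
(1): By compactness $m<\infty$. Suppose $m>0$. Contraction on large sets with
$R=3m$, together with \eqref{eq:key}, gives $\PP(\diam A\le3m/4)>0$. This
contradicts the definition of $m$.

(2): As $m=0$, we may apply \eqref{eq:key} to a ball $B\subset U$ at the times
$t_n$. By Fatou's lemma,
\[
 \PP(\diam A\le c)\ge p\,\PP\big(\diam\varphi_{t_n}(\cdot,U)\to0\big)>0
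 \qquad\text{for all }c>0.
\]
Letting $c\downarrow0$ shows that $Z=\{\diam A=0\}$ has positive probability.
The image of a point is a point, so $Z\subset\theta_t^{-1}Z$ a.s.\ for
$t\ge0$. These two events have the same probability and therefore agree a.s.
Ergodicity gives $\PP(Z)=1$.

We used $\F_0$-measurability only through independence of $\F_{0,\infty}$. By
Lemma \ref{lem:past}, both parts thus apply to any weak attractor.
\end{proof}

\begin{rem}
The proof needs less than is assumed. Compactness enters only through
$m<\infty$, invariance only through
$A(\theta_t\omega)\subset\varphi_t(\omega,A(\omega))$, and stability only
through $\inf_{c>0}\sup_t\PP(\diam\varphi_t(\cdot,U)\le c)>0$. The factor
$1/4$ may be any $\kappa\in(0,1/2)$: take $2m<R<m/\kappa$.
\end{rem}

\subsection{Weak synchronization}\label{sec:weak}

As in \cite{FGS17}, the RDS may now be \emph{local}: trajectories may be
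absorbed in an extra state $\partial$, the domain
$\{(t,x):\varphi_t(\omega,x)\in E\}$ is open, and $\varphi_t(\omega,\cdot)$ is
continuous on its domain. Write $P_tf(x)=\E f(\varphi_t(\cdot,x))$.

Throughout this subsection $\varphi$ is \emph{strongly mixing}: for every $x$,
the law of $\varphi_t(\cdot,x)$ converges weakly to a $P_t$-invariant
probability measure $\rho$ on $E$. Since $\PP(\varphi_t(\cdot,x)\in E)$ is
non-increasing in $t$, it then equals one.\footnote{When a random starting
point is inserted into $\varphi_t$, we use joint measurability with respect to
$\F_{0,t}$ and the Borel sets. On the domain this follows from
$\varphi_t(\omega,x)=\lim_k\varphi_t(\omega,q_{i(k,x)})$, where $i(k,x)$ is the
first index with $d(x,q_i)<1/k$. All starting points below lie in the domain
a.s.}

The statement to be proved involves the \emph{statistical equilibrium}
\begin{equation}\label{eq:mu}
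 \mu_\omega=\lim_{n\to\infty}\varphi_n(\theta_{-n}\omega)\rho .
\end{equation}
We use its standard properties, which come from martingale convergence and
hold for every invariant $\rho$; see \cite{C91} and
\cite[Theorem 4.2.9]{KS12}, and \cite[Section 1.2]{FGS17} for the local
setting. The weak limit \eqref{eq:mu} exists a.s., it has an
$\F_0$-measurable version, $\E\mu_\omega=\rho$, and
$\varphi_t(\omega)\mu_\omega=\mu_{\theta_t\omega}$ a.s.\ for each $t\ge0$.

\begin{defn}
The RDS $\varphi$ is called
\begin{enumerate}
\item \emph{weakly asymptotically stable} on a non-empty open set $U$ if there
are $t_n\uparrow\infty$ and an event $M$ with $\PP(M)>0$ such that
$1_M\,d(\varphi_{t_n}(\cdot,x),\varphi_{t_n}(\cdot,y))\to0$ in probability for
all $x,y\in U$;
\item \emph{pointwise strongly swift transitive} if there is a $t>0$ such
that, for all $x\ne y$ and $u$ in $E$,
\[\PP\big(\varphi_t(\cdot,\{x,y\})\subset B(u,2d(x,y))\big)>0.\]
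\end{enumerate}
\end{defn}

Let $Q_t((x,y),\cdot)$ be the law of $(\varphi_t(\cdot,x),\varphi_t(\cdot,y))$,
and let $\Delta$ be the diagonal of $E\times E$. If $\nu$ is a finite measure
with $\nu Q_t=\nu$ for all $t$, and $O\subset E\times E$ is open, then
\begin{equation}\label{eq:supp}
 z\in\supp\nu,\quad Q_t(z,O)>0\qquad\Longrightarrow\qquad\nu(O)>0.
\end{equation}
Indeed, $Q_t(\cdot,O)$ is lower semicontinuous by Fatou's lemma, hence positive
near $z$, and $\nu(O)=\int Q_t(\cdot,O)\,d\nu$.

\begin{pro}\label{pro:alt}
Let $\varphi$ be strongly mixing and weakly asymptotically stable on $U$. Then
at least one of the following holds.
\begin{enumerate}
\item[(a)] $\mu_\omega=\delta_{a(\omega)}$ a.s.\ for a random point $a$, and
$\{a\}$ is a minimal weak point attractor.
\item[(b)] There is a finite measure $\nu\ne0$ with $\nu Q_t=\nu$ for all
$t\ge0$ and $\nu(\Delta)=\nu(U\times U)=0$.
\end{enumerate}
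\end{pro}
\begin{proof}
\emph{Step 1:} The measure $\bar\nu=\E[\mu_\omega\otimes\mu_\omega]$ is
$Q_t$-invariant, because $\mu_\omega$ is independent of $\varphi_t$ and is
mapped by it to $\mu_{\theta_t\omega}$. Let $\nu$ be the restriction of
$\bar\nu$ to the complement of $\Delta$. Since $\Delta$ is absorbing,
$\nu Q_t$ agrees off $\Delta$ with $\bar\nu Q_t=\bar\nu$, and so with $\nu$. As
$\nu Q_t$ and $\nu$ have the same total mass, they are equal. Fatou's lemma and
weak asymptotic stability now give, for $\e>0$,
\[
 \nu(d\le\e)=\liminf_{n\to\infty}\int Q_{t_n}(z,\{d\le\e\})\,\nu(dz)
 \ge\PP(M)\,\nu(U\times U).
\]
The left side tends to $\nu(\Delta)=0$ as $\e\downarrow0$. Hence (b) holds
unless $\nu=0$.

\emph{Step 2:} Suppose $\nu=0$. Then $\mu_\omega\otimes\mu_\omega$ is a.s.\
carried by $\Delta$, so $\mu_\omega=\delta_{a(\omega)}$. The point $a$ is
$\F_0$-measurable, invariant, and has law $\rho$. Put
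\begin{align*}
 h_t(x,y)&=\E\big[1\wedge d(\varphi_t(\omega,x),\varphi_t(\omega,y))\big],\\
 g_t(x)&=\E\big[1\wedge d(\varphi_t(\theta_{-t}\omega,x),a(\omega))\big]
 =\int h_t(x,y)\,\rho(dy).
\end{align*}
The last equality uses
$a(\omega)=\varphi_t(\theta_{-t}\omega,a(\theta_{-t}\omega))$ and independence.
Each $g_n$ is bounded and continuous, and $h_n(x,y)\le g_n(x)+g_n(y)$ by the
triangle inequality. The Markov property gives
\[
 h_{s+n}(x,y)=Q_sh_n(x,y)\le P_sg_n(x)+P_sg_n(y).
\]
Integrate over $y$ with respect to $\rho$ and let $s\to\infty$. By strong
mixing,
\[
 \limsup_{t\to\infty}g_t(x)\le2\int g_n\,d\rho
 =2\,\E\int1\wedge d(z,a(\omega))\,
 \big(\varphi_n(\theta_{-n}\omega)\rho\big)(dz).
\]
The right side tends to zero as $n\to\infty$, by \eqref{eq:mu}. So $\{a\}$ is
a weak point attractor. If $A'$ is another one, then
$\varphi_t(\theta_{-t}\omega,x)$ approaches both $a$ and $A'$ in probability.
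Thus $d(a,A')=0$, that is, $a\in A'$ a.s.
\end{proof}

\begin{thm}[{\cite[Theorem 2.23]{FGS17}}]\label{thm:weak}
Let $\varphi$ be strongly mixing, weakly asymptotically stable on $U$, and
pointwise strongly swift transitive. Suppose that its trajectories are
right-continuous and that, for all $x,y\in E$,
\begin{equation}\label{eq:liminf}
 \liminf_{t\to\infty}d(\varphi_t(\omega,x),\varphi_t(\omega,y))=0
 \quad\text{a.s.}
\end{equation}
Then $\supp\mu_\omega$ is a.s.\ a single point and is a minimal weak point
attractor. In particular, weak synchronization holds.
\end{thm}
\begin{proof}
Suppose that $\nu$ is as in Proposition \ref{pro:alt}(b). Choose
$z\in\supp\nu$ and a ball $B(u,2\e)\subset U$. By \eqref{eq:liminf} and
right-continuity, $Q_t(z,\{d<\e\})>0$ for some rational $t$. So $\nu(d<\e)>0$
by \eqref{eq:supp}. Since $\nu(\Delta)=0$, some $z'\in\supp\nu$ has
$0<d(z')<\e$. Pointwise strong swift transitivity gives $Q_s(z',U\times U)>0$
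for some $s$. By \eqref{eq:supp} again $\nu(U\times U)>0$, a contradiction.
Hence (a) holds.
\end{proof}

The additional hypothesis $\rho(U)>0$ of \cite{FGS17} was not needed.

\section{Weak synchronization for gradient-type SDE}

Consider
\begin{equation}\label{eq:sde}
 dX_t=-\nabla V(X_t)\,dt+\sigma\,dW_t\quad\text{on }\R^d,
\end{equation}
with $\sigma>0$ and $V\in C^2(\R^d)$. Assume that $b=-\nabla V$ satisfies
$(b(x)-b(y),x-y)\le\lambda|x-y|^2$ for some $\lambda$ and all $x,y$, and that
$\varrho=e^{-2V/\sigma^2}$ is integrable.

We use the same standard facts about \eqref{eq:sde} as \cite{FGS17}. For every
continuous path $w$ with $w(0)=0$, the equation
$x_t=x+\int_0^tb(x_s)\,ds+\sigma w(t)$ has a unique global solution
$\varphi_t(w,x)$, which depends continuously on $x$ and on $w|_{[0,t]}$. Under
Wiener measure this is a white noise RDS \cite{DS11}. The probability measure
$\rho$ with density proportional to $\varrho$ is invariant
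\cite[p.~243]{Va80}. The semigroup is strong Feller and irreducible, so it is
strongly mixing by Doob's theorem \cite[Section 4.2]{DZ96}.

\begin{thm}[{\cite[Theorem 3.12]{FGS17}}]\label{thm:grad}
If the RDS generated by \eqref{eq:sde} is weakly asymptotically stable on some
$U$, then $\supp\mu_\omega$ is a.s.\ a single point and is a minimal weak point
attractor.
\end{thm}
\begin{proof}
Suppose that $\nu$ is as in Proposition \ref{pro:alt}(b). Then
$\Sigma=\supp\nu$ is non-empty, closed and disjoint from $U\times U$.

\emph{Step 1:} Wiener measure has full support, so \eqref{eq:supp} shows that
$(x,y)\in\Sigma$ implies $(\varphi_t(w,x),\varphi_t(w,y))\in\Sigma$ for all $w$
and $t$. Given $z\in\R^d$, take $\sigma w(s)=sz/t$. Then
$\xi(s)=\varphi_{ts}(w,x)$ solves $\xi'=t\,b(\xi)+z$ on $[0,1]$, so
$\varphi_t(w,x)=\xi(1)\to x+z$ as $t\downarrow0$, and likewise for $y$. Thus
$\Sigma$ is invariant under the translations by $(z,z)$. In other words,
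$\Sigma=\{(x,y):x-y\in S\}$ for a non-empty closed set $S$. Since $\Sigma$
misses $U\times U$, we have $0\notin S$.

\emph{Step 2:} Let $v\in S$ have minimal norm. Under the path $w=0$, the
distance between the solutions starting at $z+v$ and $z$ cannot fall below
$|v|$. Differentiating its square at time zero gives
\[
 (\nabla V(z+v)-\nabla V(z),v)\le0\qquad\text{for all }z\in\R^d.
\]
So $V(z+v)-V(z)$ is non-increasing in the direction $v$, and each sequence
$(V(z+nv))_{n\in\Z}$ is concave. A concave sequence is bounded above on at
least one half of $\Z$. Hence $\sum_{n\in\Z}\varrho(z+nv)=\infty$ for every
$z$. Integrating over the slab $\{0\le(z,v)<|v|^2\}$ gives
$\int\varrho=\infty$, a contradiction. Therefore Proposition
\ref{pro:alt}(a) holds.
\end{proof}

\end{document}
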